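\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\hB}{\widehat B}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sT}{\mathcal T}
\newcommand{\sC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\dd}{\mathrm d}
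\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\CSp}{CSp}

\title{Legendrian singularities with non-reduced tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hwang proved that a holomorphic Legendrian singularity with reduced tangent cone is contactomorphic to a cone. We obtain this conclusion under two weaker hypotheses. One excludes nilpotents in degrees one and two only. The other asks that the tangent cone be generically reduced and that its support agree with its normalization in degrees at least three. We then show that smoothness of the projectivized tangent cone $X$ does not suffice, in any dimension. All Legendrian singularities with a given nonsingular $X$ are parametrized by a weighted homogeneous subvariety of $\bigoplus_{k\ge3}H^1(\sI_X(k))$, whose origin is the only point giving a cone. If $\dim X\le 1$, or if $H^1(\sO_X(k))=0$ for $k\geq4$, all of them are cones if and only if $X$ is $k$-normal for every $k\geq 3$.
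\end{abstract}

\noindent{\bf Keywords.} Legendrian singularity, tangent cone, Lagrangian cone, projective normality

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Hwang \cite{Hw} discovered that a germ of a complex-analytic Legendrian subvariety is a cone as soon as its tangent cone is reduced. This article examines how much of that hypothesis is needed, and describes the singularities that appear when the tangent cone is nonsingular away from its vertex. We first fix the terminology. By Darboux's theorem, it is enough to work in one local model.

\begin{definition}
Let $(V,\omega)$ be a complex symplectic vector space of dimension $2m>0$. Write the points of $V\times\C$ as $(v,z)$ and consider the contact form
$$\theta=\dd z+\tfrac12\,\omega(v,\dd v).$$
A {\em Legendrian singularity} is a germ at $0$ of a reduced analytic subvariety $Z\subset V\times \C$ of pure dimension $m$ such that $\theta$ vanishes on its nonsingular locus. A {\em contactomorphism} is a biholomorphic germ $(V\times\C,0)\to(V\times\C,0)$ preserving $\ker\theta$. Two Legendrian singularities are {\em contactomorphic} if a contactomorphism carries one to the other.
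\end{definition}

\begin{definition}
A {\em Lagrangian cone} is a reduced affine cone $Y\subset V$ of pure dimension $m$ on whose nonsingular locus $\omega$ vanishes. Its projectivization is called a {\em Legendrian subvariety} of $\BP V$; it need not be connected. A {\em Lagrangian cone singularity} is a Legendrian singularity contactomorphic to $Y\times\{0\}$ for some Lagrangian cone $Y$.
\end{definition}

Let $\fm$ be the maximal ideal of the local ring $\sO_Z$ of a Legendrian singularity. The tangent cone $TC_Z$ and the projectivized tangent cone $\BP TC_Z$ are the Spec and the Proj of $\bigoplus_k\fm^k/\fm^{k+1}$. We always regard them as schemes. The reduction of $TC_Z$ is a Lagrangian cone in $V$ (Proposition \ref{p.order}). Theorem 1.4 of \cite{Hw} states that $Z$ is a Lagrangian cone singularity if and only if $TC_Z$ is reduced. Our first result strengthens it.

\begin{theorem}\label{t.rigid}
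Let $Z$ be a Legendrian singularity and let $Y\subset V$ be the reduction of $TC_Z$. Let $A$ be the graded coordinate ring of $Y$ and $\widetilde A$ its normalization. Then $Z$ is contactomorphic to $Y\times\{0\}$ under either of the following conditions.
\begin{itemize}
\item[\rm (i)] The ring $\bigoplus_k\fm^k/\fm^{k+1}$ has no nonzero nilpotent element of degree $1$ or $2$.
\item[\rm (ii)] $TC_Z$ is generically reduced and $A_k=\widetilde A_k$ for all $k\geq3$.
\end{itemize}
\end{theorem}

The proof is in Section \ref{s.rigid}. It relies on a normal form for hypersurfaces from \cite{Hw}. Condition (i) holds, for instance, whenever $Z$ lies on a nonsingular hypersurface and $Y$ lies on no quadric of $V$. When $Y$ is normal, (ii) can also be deduced from Hwang's theorem and Hironaka's lemma on normal specializations. Its interest lies in non-normal cones, and Example \ref{e.sections} gives such cones satisfying (ii) in each dimension $m\geq2$.

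The question behind Hwang's theorem was whether smoothness of $\BP TC_Z$ makes $Z$ a cone. As explained in the introduction of \cite{Hw}, this would have repaired a step in Kebekus's work \cite{Ke} on Fano contact manifolds. Those manifolds have recently been classified by global methods (\cite{Op}, see also \cite{Fu} and \cite{HLW}). The local question has a negative answer.

\begin{example}\label{e.intro}
Take $m=2$ and $\omega=\dd x_1\wedge\dd y_1+\dd x_2\wedge \dd y_2$. The formula
$$(x_1,x_2,y_1,y_2,z)=\left(r,\ rt,\ -4rt^6-r^2t^4,\ 6rt^5+4r^2t^3,\ -\tfrac12r^3t^4\right)$$
defines a Legendrian singularity whose projectivized tangent cone is a nonsingular rational sextic. It is not a Lagrangian cone singularity. See Example \ref{e.rational} for the verification.
\end{example}

Our second result describes all such singularities. For a nonsingular Legendrian subvariety $X\subset \BP V$ with affine cone $Y$, and for $k\geq0$, put
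$$M_k:=H^1(\BP V,\sI_X(k))=H^0(X,\sO_X(k))/A_k=\widetilde A_k/A_k .$$
This space is zero for large $k$. Let $\CSp(V)$ be the group of linear automorphisms $g$ of $V$ with $g^*\omega=\chi(g)\,\omega$ for some $\chi(g)\in\C^*$.

\begin{theorem}\label{t.class}
Let $X\subset\BP V$ be a nonsingular Legendrian subvariety. There exist a polynomial map between finite-dimensional vector spaces
$$\kappa=(\kappa_k):\ \bigoplus_{k\geq3}M_k\longrightarrow\bigoplus_{k\geq4}H^1(X,\sO_X(k))$$
and, for each $u=(u_3,u_4,\dots)\in\kappa^{-1}(0)$, a Legendrian singularity $Z_u$ with $\BP TC_{Z_u}=X$, with the following properties.
\begin{itemize}
\item[\rm (1)] The component $\kappa_k$ depends only on $u_3,\dots,u_{k-1}$. It is homogeneous of weight $k-2$ when $u_j$ has weight $j-2$.
\item[\rm (2)] Every Legendrian singularity $Z$ with $\BP TC_Z=X$ is contactomorphic to some $Z_u$.
\item[\rm (3)] $Z_u$ is a Lagrangian cone singularity if and only if $u=0$.
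\item[\rm (4)] If $Z_u$ and $Z_{u'}$ are contactomorphic and $u\neq0$, then the first nonzero components of $u$ and $u'$ have the same index $k$, and $g^*u_k'=\chi(g)u_k$ for some $g\in\CSp(V)$ preserving $X$.
\end{itemize}
\end{theorem}

Sections \ref{s.formal} and \ref{s.class} contain the proof. By Theorem \ref{t.class}, the variety $X$ determines the singularity exactly when $\kappa^{-1}(0)=\{0\}$. In Section \ref{s.sharp} we turn this into a condition of classical projective geometry, which shows that the range $k\geq3$ in Theorem \ref{t.rigid} (ii) is the right one.

\begin{theorem}\label{t.sharp}
Let $X\subset \BP V$ be a nonsingular Legendrian subvariety. Assume that $m\leq2$, or that $H^1(X,\sO_X(k))=0$ for all $k\geq4$. Then the following are equivalent.
\begin{itemize}
\item[\rm (a)] Every Legendrian singularity $Z$ with $\BP TC_Z=X$ is a Lagrangian cone singularity.
\item[\rm (b)] $H^1(\BP V,\sI_X(k))=0$ for all $k\geq3$.
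\end{itemize}
\end{theorem}

By Kodaira vanishing, the assumption holds when $K_X^{-1}(4)$ is ample, for example when $X$ is Fano or Calabi--Yau. The implication (b) $\Rightarrow$ (a) needs no assumption. We have not been able to decide whether (a) $\Rightarrow$ (b) holds for every $X$ when $m\geq 3$; in the remaining cases our criterion is the condition $\kappa^{-1}(0)=\{0\}$.

Condition (a) fails for every nonsingular Legendrian curve of degree at least $11$ (Corollary \ref{c.degree}). In Section \ref{s.examples} we show that, in each dimension $m\geq2$, the singularities with a fixed connected $X$ can have arbitrarily many moduli. We also give a normal Legendrian singularity that is not a cone.

Among earlier results, the closest to Theorem \ref{t.class} in method is Merkulov's theory \cite{Me}, in which deformations of a compact Legendrian submanifold are controlled by $H^0$ and $H^1$ of the contact line bundle. We use a graded formal version of that idea, and construct $\kappa$ by the usual Kodaira--Kuranishi recursion. Flat deformations of Lagrangian singularities are studied in \cite{SS}, and classification problems for singular Legendrian curves in \cite{AN} and \cite{Zh}.

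\section{The order of the vertical coordinate}\label{s.rigid}

\begin{notation}\label{n.fields}
Choose linear coordinates on $V$ with $\omega=\sum_i \dd x_i\wedge\dd y_i$, and let $R$ be the radial vector field of $V$. For a homogeneous polynomial $p$ of degree $k$ on $V$, set
$$\xi_p=\sum_{i=1}^m\Big(\frac{\partial p}{\partial x_i}\frac{\partial}{\partial y_i}-\frac{\partial p}{\partial y_i}\frac{\partial}{\partial x_i}\Big),\qquad \eta_p=\xi_p+\Big(1-\frac k2\Big)p\,\frac{\partial}{\partial z}.$$
Then $\omega(\,\cdot\,,\xi_p)=\dd p$. Hence $\omega(v,\xi_p)=kp$ and $\theta(\eta_p)=p$, and Cartan's formula gives ${\rm Lie}_{\eta_p}\theta=0$. An element $g\in\CSp(V)$ acts as the contactomorphism $(v,z)\mapsto(gv,\chi(g)z)$.
\end{notation}

The next statement combines Theorem 4.1 and Lemma 3.3 of \cite{Hw}.

\begin{theorem}[Hwang]\label{t.Hwang}
A Legendrian singularity contained in a hypersurface $z=h(v)$, where $h$ vanishes to order at least $3$ at $0$, is a Lagrangian cone singularity.
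\end{theorem}

By the implicit function theorem, the hypothesis is equivalent to $z\in\fm^3$ in $\sO_Z$. Note also that a Lagrangian cone singularity $Z$ is contactomorphic to its own tangent cone. Indeed, the differential of a contactomorphism from $Z$ to a cone $Y'\times\{0\}$ restricts on $V$ to an element of $\CSp(V)$ that sends $TC_Z$ to $Y'$. So Theorem \ref{t.rigid} amounts to the assertion $z\in \fm^3$. A weaker form of this assertion holds for every Legendrian singularity.

\begin{proposition}\label{p.order}
Let $Z$ be a Legendrian singularity and let $\pi:\widetilde Z\to Z$ be the normalization of its blowup at $0$. Let $E_i$ be the irreducible components of $\pi^{-1}(0)$, let $\nu_i$ be the order of vanishing along $E_i$, and put $e_i=\nu_i(\fm)$. Then $\nu_i(z)>2e_i$ for all $i$, and the reduction $Y$ of $TC_Z$ is a Lagrangian cone in $V$.
\end{proposition}

\begin{proof}
Near a general point of $E_i$, choose coordinates $(\tau,w)=(\tau,w_1,\dots,w_{m-1})$ on $\widetilde Z$ with $E_i=\{\tau=0\}$. The function $v$ is not identically zero there, since otherwise $\pi^*\theta=0$ would make $\pi$ constant. Write $v=\tau^e a(\tau,w)$ with $e\geq 1$ and $a(0,w)\not\equiv0$. The equation $\pi^*\theta=0$ reads
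$$\frac{\partial z}{\partial\tau}=-\frac12\tau^{2e}\,\omega\Big(a,\frac{\partial a}{\partial\tau}\Big),\qquad
\frac{\partial z}{\partial w_j}=-\frac12\tau^{2e}\,\omega\Big(a,\frac{\partial a}{\partial w_j}\Big).$$
As $z(0,w)=0$, the first equation gives $\nu_i(z)\geq2e+1$. In particular $e=e_i$. The second equation now shows that $\omega(a,\partial a/\partial w_j)=0$ on $\tau=0$.

The finite map from $E_i$ to the exceptional divisor $\BP TC_Z$ is $w\mapsto[a(0,w):0]$. Its image is an irreducible component, and each component arises in this way. Thus $Y\subset V$, and $\omega(v,\dd v)$ vanishes on the nonsingular locus of $Y$. So does its exterior derivative $2\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.rigid}]
Assume (i). The linear form $z$ vanishes on $Y$, so its class in $\fm/\fm^2$ is nilpotent and therefore zero. Thus $\fm$ is generated by the coordinates of $V$, and $z-q(v)\in\fm^3$ for some quadratic form $q$. Proposition \ref{p.order} gives $\nu_i(q(v))>2e_i$ for each $i$. In the notation of its proof, this means $q(a(0,w))=0$. Hence $q$ vanishes on $Y$, and its class in $\fm^2/\fm^3$ is nilpotent. This class is zero by (i), so $z\in\fm^3$.

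Assume (ii). The Cartier divisor $\BP TC_Z$ is generically reduced, so the blowup of $Z$ is nonsingular at a general point of each of its components. Consequently $e_i=1$, and the $E_i$ correspond bijectively and birationally to the components of $\BP Y$. The ideal
$$F^k:=\{f\in\sO_Z:\ \nu_i(f)\geq k\text{ for all }i\}$$
is then the integral closure of $\fm^k$ (see \cite[Chapter 10]{HS}), and $z\in F^3$ by Proposition \ref{p.order}.

Fix a general linear form $\ell$ on $V$. For $f\in F^k$, the restrictions of $f/\ell^k$ to the $E_i$ define a rational function on $\BP Y$. Multiplying it by $\ell^k$, we obtain a homogeneous rational function $\sigma_k(f)$ of degree $k$ on $Y$. The maps $\sigma_k$ are compatible with products, and
$$\ker\sigma_k=F^{k+1},\qquad\sigma_k(\fm^k)=A_k.$$
Each $f\in F^k$ satisfies an equation $f^n+b_1f^{n-1}+\dots+b_n=0$ with $b_j\in\fm^{jk}$. Applying $\sigma_{nk}$ to it shows that $\sigma_k(f)\in\widetilde A_k$. By (ii), it follows that $F^k=\fm^k+F^{k+1}$ for all $k\geq3$, and so $F^3=\fm^3+F^N$ for all $N\geq 3$. Since the completion of $\sO_Z$ is reduced, Rees's theorem \cite[Theorem 9.1.2]{HS} gives an integer $n_0$ with $F^{n+n_0}\subset\fm^n$ for all $n$. Hence $z\in F^3=\fm^3$.
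\end{proof}

\section{Formal Legendrian singularities}\label{s.formal}

In this section and the next two, $X\subset\BP V$ is a nonsingular Legendrian subvariety with affine cone $Y$. We describe a singularity with $\BP TC_Z=X$ by expanding the coordinate functions along the exceptional divisor of its blowup.

\begin{notation}
For a Zariski open affine subset $U\subset X$, let $Y_U\subset Y\setminus 0$ be its inverse image. The regular functions of degree $k$ on $Y_U$ form the space $B_k(U)=H^0(U,\sO_X(k))$. Put $\hB(U)=\prod_{k\geq0}B_k(U)$. We view the inclusion $Y_U\subset V$ as an element $v\in V\otimes B_1(U)$. Let $\sT\subset V\otimes\sO_X$ be the Lagrangian subbundle formed by the tangent spaces of $Y\setminus0$. Finally, $\hO=\C[[v,z]]$ is the completed local ring of $V\times\C$ at $0$, and $\fn$ is its maximal ideal.
\end{notation}

\begin{definition}
A {\em Legendrian series} over $U$ is a pair $\gamma=(\bv,\bz)$ of the form
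$$\bv=v+v_2+v_3+\cdots,\quad \bz=z_3+z_4+\cdots,\qquad v_k\in V\otimes B_k(U),\ z_k\in B_k(U),$$
such that $\dd\bz+\frac12\omega(\bv,\dd\bv)=0$ holds, degree by degree, as an identity of $1$-forms on $Y_U$. Its {\em potentials} are
$$s_k:=z_k+\tfrac12\omega(v,v_{k-1})\in B_k(U),\qquad k\geq3.$$
A {\em reparametrization} is an automorphism of the filtered $\C$-algebra $\hB(U)$ that induces the identity on the associated graded ring. Two Legendrian series are {\em equivalent} if a reparametrization sends one to the other.
\end{definition}

Taking logarithms, we see that the reparametrizations are the maps $\exp(\zeta_1+\zeta_2+\cdots)$, where $\zeta_j$ is a regular vector field on $Y_U$ that raises degrees by $j$. Using
$$\omega(v,\dd v_{k-1})=\dd\big(\omega(v,v_{k-1})\big)+\omega(v_{k-1},\dd v),$$
we can write the degree $k$ part of the equation for $\gamma$ as
\begin{equation}\label{q.series}
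\dd s_k+\omega(v_{k-1},\dd v)+\frac12\sum_{\substack{i+j=k\\ i,j\geq2}}\omega(v_i,\dd v_j)=0,\qquad k\geq3.
\end{equation}
The degree $2$ part holds because $Y$ is a Lagrangian cone.

Give $v_{k-1}$, $z_k$, $s_k$ and $\zeta_{k-2}$ the weight $k-2$. By a {\em polynomial of weight $n$} in such quantities, we mean a finite sum of $\C$-multilinear expressions in them, each of total weight $n$. These expressions may involve derivatives.

As $U$ is affine, $\sT|_U$ has a complementary subbundle $\sC\subset V\otimes\sO_U$. We call $\gamma$ {\em $\sC$-normalized} if $v_k\in H^0(U,\sC(k))$ for all $k\geq2$.

\begin{lemma}\label{l.local}
\begin{itemize}
\item[\rm (1)] For each Legendrian series, exactly one reparametrization makes it $\sC$-normalized. Call the potentials of the result the {\em $\sC$-potentials} of the series.
\item[\rm (2)] The $\sC$-potentials give a bijection from the set of equivalence classes of Legendrian series over $U$ to $\prod_{k\geq3}B_k(U)$. It is compatible with restriction to affine open subsets.
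\item[\rm (3)] For a second complement $\sC'$, the $\sC'$-potentials are
$$s_k'=s_k+Q_k(s_3,\dots,s_{k-1}),$$
where the $s_j$ are the $\sC$-potentials and $Q_k$ is a polynomial of weight $k-2$. In particular $Q_3=0$.
\item[\rm (4)] Let $p$ be a homogeneous polynomial of degree $k\geq3$ on $V$, and let $\varphi_p$ be the time-one flow of $\eta_p$. Replacing $\gamma$ by $\varphi_p(\gamma)$ leaves the $\sC$-potentials $s_3,\dots,s_{k-1}$ unchanged and adds $p|_Y$ to $s_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Under $\exp(\sum\zeta_j)$, the terms of weight $k-2$ become
\begin{equation}\label{q.repar}
v_{k-1}+\zeta_{k-2}(v)+(\cdots)\qquad\text{and}\qquad z_k+(\cdots),
\end{equation}
where the dots stand for polynomials of weight $k-2$ in quantities of smaller weight. The map $\zeta_{k-2}\mapsto\zeta_{k-2}(v)$ is an isomorphism onto $H^0(U,\sT(k-1))$. So the normalization condition determines $\zeta_1,\zeta_2,\dots$ successively, and $\zeta_j$ is a polynomial of weight $j$ in $v_2,\dots,v_{j+1}$. This proves (1).

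Since $\sT$ is Lagrangian, $b\mapsto\omega(b,\dd v)$ is an isomorphism from $H^0(U,\sC(k-1))$ to the space of regular $1$-forms of degree $k$ on $Y_U$. Given any sequence $(s_k)$, equation (\ref{q.series}) therefore determines successively the terms $v_{k-1}$ and $z_k$ of a $\sC$-normalized series. They are polynomials of weight $k-2$ in $s_3,\dots,s_k$. This proves (2); compatibility with restriction follows from uniqueness.

Both $v$ and $\zeta_{k-2}(v)$ take values in $\sT$, so $\omega(v,\zeta_{k-2}(v))=0$. By (\ref{q.repar}), a reparametrization thus changes $s_k$ by a polynomial of weight $k-2$ in quantities of smaller weight. Together with the two preceding paragraphs, this gives (3).

For (4), we have
$$\varphi_p(v,z)=\big(v+\xi_p(v)+O(|v|^k),\ z+(1-\tfrac k2)p(v)+O(|v|^{k+1})\big).$$
So $\varphi_p$ does not change the terms of weight less than $k-2$ of a $\sC$-normalized series, and it adds $(1-\frac k2)p+\frac12\omega(v,\xi_p)=p$ to $s_k$. The reparametrization that normalizes the new series has $\zeta_j=0$ for $j<k-2$. Hence it does not affect $s_3,\dots,s_k$.
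\end{proof}

\begin{definition}\label{d.formal}
Fix a finite affine open cover $\{U_\alpha\}$ of $X$ and a complement $\sC_\alpha$ over each $U_\alpha$. A {\em formal Legendrian singularity} along $X$ is a collection $\Gamma=(\gamma_\alpha)$ of $\sC_\alpha$-normalized Legendrian series such that $\gamma_\alpha$ and $\gamma_\beta$ are equivalent over $U_\alpha\cap U_\beta$. Its ideal is
$$I_\Gamma:=\{f\in\hO:\ f(\gamma_\alpha)=0\text{ for all }\alpha\}.$$
\end{definition}

To compare formal and analytic singularities, we use the following two theorems of Artin (\cite[Corollary 1.6]{Ar1} and \cite[Theorem 3.8]{Ar2}).

\begin{theorem}[Artin]\label{t.Artin}
\begin{itemize}
\item[\rm (1)] Two germs of complex spaces with isomorphic completed local $\C$-algebras are isomorphic.
\item[\rm (2)] A reduced equidimensional quotient of $\C[[t_1,\dots,t_n]]$ that is regular outside its closed point is isomorphic to the completed local ring of a complex algebraic variety at a point.
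\end{itemize}
\end{theorem}

We also use the elementary fact that an isomorphism between two quotients of a formal (or convergent) power series ring lifts to an automorphism of that ring.

Call a formal automorphism $\psi$ of $(V\times\C,0)$ {\em admissible with leading part} $g\in\CSp(V)$ if
\begin{equation}\label{q.adm}
\psi^*v\equiv gv\mod (z)+\fn^2,\qquad \psi^*z\equiv\chi(g)z\mod z\fn+\fn^3.
\end{equation}
Admissible automorphisms form a group, and the leading part is a homomorphism.

\begin{lemma}\label{l.adm}
Let $\psi$ be a formal automorphism such that, for some unit $\mu\in\hO$, the coefficients of $\psi^*\theta-\mu\theta$ lie in $\fn^2$. Then $\psi$ is admissible.
\end{lemma}

\begin{proof}
Give $v,\dd v$ degree $1$ and $z,\dd z$ degree $2$. Let $gv$ be the degree $1$ part of $\psi^*v$, and $f_j$ the degree $j$ part of $\psi^*z$. In degree $1$, the hypothesis says $\dd f_1=0$. In degree $2$, it says $\dd f_2+\frac12\omega(gv,g\,\dd v)=\mu(0)\theta$. Applying $\dd$ gives $g^*\omega=\mu(0)\omega$, and then $f_2=\mu(0)z$.
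\end{proof}

\begin{proposition}\label{p.compare}
For a Legendrian singularity $Z$, let $\widehat I_Z\subset\hO$ be the completion of its ideal.
\begin{itemize}
\item[\rm (1)] If $\BP TC_Z=X$, then $\widehat I_Z=I_\Gamma$ for some formal Legendrian singularity $\Gamma$ along $X$.
\item[\rm (2)] For any $\Gamma$, the blowup of $\Spec\hO/I_\Gamma$ at its closed point is regular, with exceptional divisor $X$. Its completion along $U_\alpha$ is identified with $\Spf\hB(U_\alpha)$ by $\gamma_\alpha$.
\item[\rm (3)] For any $\Gamma$, there are a Legendrian singularity $Z$ with $\BP TC_Z=X$ and an admissible formal automorphism $\psi$ such that $\psi^*\widehat I_Z=I_\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $W$ be the blowup of the reduced scheme $\Spec\hO/\widehat I_Z$ at its closed point, and let $\sJ$ be the ideal of the exceptional divisor $X$. Then $\sJ^k/\sJ^{k+1}=\sO_X(k)$. For $U=U_\alpha$, put $S=\varprojlim H^0(U,\sO_W/\sJ^k)$. Since $U$ is smooth and affine, the surjection $S\to B_0(U)$ has a $\C$-algebra section. The projective $B_0(U)$-module $B_1(U)$ then lifts to $S$ as well. This yields an isomorphism $\hB(U)\cong S$ inducing the identity on the associated graded rings. Under it, the coordinate functions become a pair
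$$\gamma_\alpha=(v+v_2+\cdots,\ z_2+z_3+\cdots).$$

The blowup of $Z$ is nonsingular near $X$, so $Z\setminus0$ is nonsingular. Hence $\theta$ is annihilated by a power of $\fm$ in the module of K\"ahler differentials of $Z$. The lowest term of $\gamma_\alpha^*\theta$ is therefore annihilated by powers of all the $x_i$ and $y_i$, which forces $\gamma_\alpha^*\theta=0$. In degree $2$ this gives $\dd z_2=0$, so $z_2=0$. Thus $\gamma_\alpha$ is a Legendrian series, and we may normalize it. On overlaps the chosen isomorphisms differ by reparametrizations, so we obtain a formal Legendrian singularity $\Gamma$. The ring $\hO/\widehat I_Z$ injects into $H^0(W,\sO_W)$. By the theorem on formal functions, it follows that $I_\Gamma=\widehat I_Z$.

(2) The reparametrizations relating the $\gamma_\alpha$ are unique by Lemma \ref{l.local} (1). So they satisfy the cocycle condition, and the formal schemes $\Spf\hB(U_\alpha)$ glue to a formal scheme $\mathfrak W$. Let $P$ be the blowup of $\Spec\hO$ at its closed point. The components of $\gamma_\alpha$ generate the invertible ideal $\prod_{k\geq1}B_k(U_\alpha)$. Hence they define an adic morphism from $\mathfrak W$ to the completion of $P$ along its exceptional divisor. Modulo $\fn$ this morphism is the inclusion $X\subset\BP(V\times\C)$, so it is a closed immersion.

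By Grothendieck's existence theorem \cite[5.1.8]{EGA}, $\mathfrak W$ is the completion of a closed subscheme $W\subset P$. All closed points of $W$ lie on $X$. Thus $W$ is regular of pure dimension $m$ and meets the exceptional divisor in the Cartier divisor $X$. By the theorem on formal functions, the scheme-theoretic image of $W$ in $\Spec\hO$ has ideal $I_\Gamma$. Since $W\setminus X$ is dense in $W$, the scheme $W$ is the strict transform of this image. This proves (2).

(3) By (2), the ring $\sO_\Gamma=\hO/I_\Gamma$ is reduced, of pure dimension $m$, and regular outside its closed point. Its module $\Omega_\Gamma$ of continuous differentials is locally free of rank $m$ outside that point.

We claim that $\theta\in\Omega_\Gamma$ is annihilated by a power of $\fn$. It suffices to show that $\theta$ vanishes at each minimal prime. By (2), such a prime is the kernel of the map $\sO_\Gamma\to\hB(U)$ given by $\gamma_\alpha$, for some irreducible affine open $U\subset U_\alpha$. Let $K$ be the fraction field of $\hB(U)$. Pullback by $\gamma_\alpha$ is a linear map $\Omega_\Gamma\otimes K\to\Omega_{Y_U}\otimes K$ between spaces of dimension $m$. It is surjective because $\dd\bv$ has leading term $\dd v$. So it is injective, and the claim follows from $\gamma_\alpha^*\theta=0$.

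Theorem \ref{t.Artin} (2) gives an analytic germ $Z'\subset (V\times\C,0)$ and a formal automorphism $\psi_1$ with $\psi_1^*\widehat I_{Z'}=I_\Gamma$. The germ $Z'$ is reduced, of pure dimension $m$, and nonsingular outside $0$. Let $L$ be the module of germs of holomorphic $1$-forms on $V\times \C$ whose image in $\Omega_{Z',0}$ is annihilated by a power of the maximal ideal. Its formation commutes with completion. By the claim, $(\psi_1^{-1})^*\theta$ lies in the completion of $L$. Choose $\theta'\in L$ with the same $1$-jet at $0$. Then $\theta'$ is a contact form, and $Z'$ is Legendrian for it.

By Darboux's theorem, $\theta'=\psi_2^*\theta$ for a biholomorphic germ $\psi_2$ fixing $0$. Put $Z=\psi_2(Z')$ and $\psi=\psi_2\circ\psi_1$. Lemma \ref{l.adm} shows that $\psi$ is admissible. After moving $Z$ by an element of $\CSp(V)$, we may assume that the leading part of $\psi$ is the identity. Then $\BP TC_Z=X$.
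\end{proof}

The last ingredient is an application of the Gray--Moser path method. For its use with singular subvarieties of contact manifolds, see \cite{Zh}.

\begin{lemma}\label{l.Moser}
Two Legendrian singularities that are nonsingular outside $0$ and have isomorphic completed local $\C$-algebras are contactomorphic.
\end{lemma}

\begin{proof}
Any two germs of Legendrian submanifolds are contactomorphic \cite[Chapter 4]{AG}, so assume that $0$ is a singular point. By Theorem \ref{t.Artin} (1), we may consider one germ $Z$ that is Legendrian for two contact forms $\theta_0$ and $\theta_1$. The form $\theta_t=(1-t)\theta_0+t\theta_1$ is contact at $0$ for all $t$ outside a finite subset of $\C$. For such $t$, define a vector field $\zeta_t$ by
$$\theta_t(\zeta_t)=0,\qquad \dd\theta_t(\zeta_t,\cdot\,)=\theta_0-\theta_1\ \text{ on }\ker\theta_t.$$
At a point of $Z\setminus0$, the tangent space of $Z$ is Lagrangian in $\ker\theta_t$ and is annihilated by $\theta_0-\theta_1$. Hence it contains $\zeta_t$. The flow of $\zeta_t$ therefore preserves $Z$ and fixes its isolated singular point. Integrating $\zeta_t$ along a path from $0$ to $1$ that avoids the finite set gives a biholomorphic germ at $0$ preserving $Z$. It carries $\ker\theta_0$ to $\ker\theta_1$, because ${\rm Lie}_{\zeta_t}\theta_t+\partial\theta_t/\partial t$ is a multiple of $\theta_t$.
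\end{proof}

\section{Singularities with nonsingular projectivized tangent cones}\label{s.class}

In this section, we prove Theorem \ref{t.class}. Let $(C^\bullet_k,\delta)$ be the \v Cech complex of $\sO_X(k)$ for the cover $\{U_\alpha\}$. Let $Q_k^{\alpha\beta}$ be the polynomial of Lemma \ref{l.local} (3) for the passage from $\sC_\alpha$ to $\sC_\beta$ over $U_\alpha\cap U_\beta$. For a sequence of cochains $s_j=(s_j^\alpha)\in C^0_j$, $j\geq3$, put
$$o_k(s):=\big(Q_k^{\alpha\beta}(s_3^\alpha,\dots,s_{k-1}^\alpha)\big)_{\alpha,\beta}\in C_k^1 .$$
By Lemma \ref{l.local}, formal Legendrian singularities along $X$ correspond to solutions of
\begin{equation}\label{q.glue}
\delta s_k=o_k(s),\qquad k\geq3.
\end{equation}

\begin{lemma}\label{l.cocycle}
If $\delta s_j=o_j(s)$ for all $j<k$, then $o_k(s)$ is a cocycle.
\end{lemma}

\begin{proof}
Over $U_\alpha\cap U_\beta\cap U_\epsilon$, take the series whose $\sC_\alpha$-potentials are the $s_j^\alpha$. By hypothesis, its $\sC_\beta$-potentials are $s_j^\beta$ for $j<k$. Compute its $k$-th $\sC_\epsilon$-potential directly, and also by passing through $\sC_\beta$. Comparing the results gives
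$$Q_k^{\alpha\epsilon}(s^\alpha)=Q_k^{\alpha\beta}(s^\alpha)+Q_k^{\beta\epsilon}(s^\beta),$$
which is the cocycle condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.class}]
For each $k\geq3$, identify $M_k$ with a complement of $A_k$ in $H^0(X,\sO_X(k))\subset C^0_k$. Choose linear maps
$$h_k:C^1_k\to C^0_k,\qquad \pi_k:C^1_k\to H^1(X,\sO_X(k))$$
such that $\delta h_k$ is the identity on coboundaries and $\pi_k$ sends each cocycle to its class. For $u\in\bigoplus_{k\geq3}M_k$, define recursively
$$s_k(u):=u_k+h_k\big(o_k(s(u))\big),\qquad\kappa_k(u):=\pi_k\big(o_k(s(u))\big).$$
Since $o_3=0$, there is no component $\kappa_3$. Property (1) follows from Lemma \ref{l.local} (3).

Suppose $\kappa(u)=0$. If $s(u)$ satisfies (\ref{q.glue}) in degrees less than $k$, then $o_k(s(u))$ is a cocycle by Lemma \ref{l.cocycle}. Its class is $\kappa_k(u)=0$, so (\ref{q.glue}) holds in degree $k$ too. Thus $s(u)$ defines a formal Legendrian singularity $\Gamma_u$. Let $Z_u$ be a Legendrian singularity associated with it by Proposition \ref{p.compare} (3). For $u=0$ all the series equal $(v,0)$, and we take $Z_0=Y\times\{0\}$.

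To prove (2), let $\Gamma$ be the formal Legendrian singularity given by Proposition \ref{p.compare} (1), and let $s_k$ be its potentials. Suppose that we have found $u_3,\dots,u_{k-1}$ with $s_j=s_j(u)$ for $j<k$. Then $o_k(s(u))=\delta s_k$ is a coboundary. Hence $\kappa_k(u)=0$, and $s_k-h_k(o_k(s(u)))$ is a global section of $\sO_X(k)$. Write this section as $u_k-p_k|_Y$, with $u_k\in M_k$ and $p_k\in\Sym^kV^*$. By Lemma \ref{l.local} (4), after applying $\varphi_{p_k}$ to $\Gamma$ we have $s_j=s_j(u)$ for all $j\leq k$.

Since $\varphi_{p_k}$ is the identity modulo $\fn^{k-1}$, the composites $\varphi_{p_k}\circ\dots\circ\varphi_{p_3}$ converge to a formal automorphism. It carries the original $\Gamma$ to $\Gamma_u$, with $\kappa(u)=0$. So $Z$ and $Z_u$ have isomorphic completed local rings, and Lemma \ref{l.Moser} gives (2).

To prove (4), let $k$ be the smallest index with $(u_k,u_k')\neq(0,0)$. The potentials of $\Gamma_u$ satisfy $s_j=0$ for $j<k$ and $s_k=u_k$. So all terms of weight $1,\dots,k-3$ in its series vanish, and (\ref{q.series}) becomes $\dd u_k+\omega(v_{k-1},\dd v)=0$. Contracting with $R$ gives $\omega(v,v_{k-1})=ku_k$. Thus the series of $\Gamma_u$ have the form
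\begin{equation}\label{q.lead}
\bv=v+v_{k-1}+\cdots,\qquad\bz=(1-\tfrac k2)\,u_k+\cdots,
\end{equation}
and likewise for $\Gamma_{u'}$.

By Lemma \ref{l.adm} and Proposition \ref{p.compare} (3), there is an admissible $\psi$ with $\psi^*I_{\Gamma_{u'}}=I_{\Gamma_u}$. Its leading part $g$ preserves $X$. The map $\psi$ induces an isomorphism between the blowups of Proposition \ref{p.compare} (2), which acts by $g^*$ on the powers $\sO_X(j)$ of the conormal bundle of $X$. Hence the expansion of $\psi^*z$ on $\Gamma_u$ has no term of degree less than $k$, and its term of degree $k$ is $(1-\frac k2)g^*u'_k$.

On the other hand, (\ref{q.adm}) gives $\psi^*z=\chi(g)z+f_0(v)+zf_1$ with $f_0\in\fn^3$ and $f_1\in\fn$. Substituting (\ref{q.lead}), we find that the same expansion equals
$$\chi(g)(1-\tfrac k2)u_k+f_0(v)$$
up to terms of degree greater than $k$. The degree $k$ part of $f_0(v)$ belongs to $A_k$. Therefore $g^*u_k'=\chi(g)u_k$ in $M_k$. In particular both $u_k$ and $u'_k$ are nonzero, which proves (4).

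Finally, if $Z_u$ is a Lagrangian cone singularity, it is contactomorphic to its tangent cone, which is $Z_0$. Then $u=0$ by (4). This proves (3).
\end{proof}

\section{Unobstructed directions and Legendrian space curves}\label{s.sharp}

To prove Theorem \ref{t.sharp}, we must find nonzero points of $\kappa^{-1}(0)$. We look for them in the last nonzero $M_k$. When $X$ is a curve, the next two lemmas show that the relevant obstruction spaces vanish, whatever the genus. Write $I_k\subset\Sym^kV^*$ for the space of forms of degree $k$ vanishing on $X$.

\begin{lemma}\label{l.equation}
If $c\geq0$ satisfies $M_c\neq0$ and $M_{c+1}=0$, then $I_{c+2}\neq0$.
\end{lemma}

\begin{proof}
Pick $s\in H^0(X,\sO_X(c))\setminus A_c$ and a basis $\ell_1,\dots,\ell_{2m}$ of $V^*$. There are forms $p_i$ of degree $c+1$ with $\ell_is=p_i|_Y$. Then $\ell_ip_j-\ell_jp_i\in I_{c+2}$. If all these forms were zero, there would be a form $p$ with $p_i=\ell_ip$ for every $i$. This would give $s=p|_Y\in A_c$, a contradiction.
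\end{proof}

For $k=2$, the following lemma reflects the known relation between quadrics and automorphisms of Legendrian varieties, for which see \cite{Bu2}. The decomposition of $\mathfrak{gl}(V)$ in the proof is also used there.

\begin{lemma}\label{l.field}
If $m\geq2$ and $I_k\neq0$, then $H^0(X,T_X(k-2))\neq0$. In particular, a connected nonsingular Legendrian curve of degree $d$ and genus $g$ that lies on a surface of degree $k$ satisfies
\begin{equation}\label{q.genus}
2g-2\leq(k-2)d.
\end{equation}
\end{lemma}

\begin{proof}
For $f\in I_k$ and $y\in Y\setminus0$, the vector $\xi_f(y)$ is $\omega$-orthogonal to $T_{Y,y}$ and so lies in $T_{Y,y}$. Hence $\xi_f$ defines a section of $\sT(k-1)$, and thereby of its quotient $T_X(k-2)$. Suppose that all these sections of $T_X(k-2)$ are zero. This means $\xi_f(y)\in\C y$ for all $f\in I_k$ and $y\in Y\setminus 0$.

Let $\fp\subset\mathfrak{gl}(V)$ consist of the $T$ satisfying $\omega(Ta,b)=\omega(a,Tb)$ for all $a,b\in V$. For $T\in\fp$ we have $\omega(Ty,y)=0$, and so
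$$\dd f_y(Ty)=\omega(Ty,\xi_f(y))=0 .$$
Thus $I_k$ is stable under $\fp$. Now $\mathfrak{gl}(V)=\mathfrak{sp}(V)\oplus\fp$ and $[\mathfrak{sp}(V),\fp]\subset\fp$, so the Lie algebra generated by $\fp$ is an ideal of $\mathfrak{gl}(V)$. As $\dim\fp=\binom{2m}2>1$, this ideal contains $\mathfrak{sl}(V)$. By irreducibility $I_k=\Sym^kV^*$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sharp}]
Theorem \ref{t.rigid} (ii) gives (b) $\Rightarrow$ (a). Suppose that (b) fails, and let $c\geq3$ be the largest integer with $M_c\neq0$. We claim that
\begin{equation}\label{q.vanish}
H^1(X,\sO_X(k))=0\quad\text{for all }k\geq2c-2.
\end{equation}
This is trivial for $m=1$, and for $m\geq3$ it follows from the assumption. Let $m=2$. By Lemma \ref{l.equation}, each component of $X$ lies on a surface of degree $c+2$. By (\ref{q.genus}), its degree and genus satisfy $2g-2\leq cd$. Hence $H^1(X,\sO_X(k))=0$ for $k>c$, and the claim follows because $2c-2>c$.

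Let $u$ have $u_c\neq0$ and all other components zero. By Theorem \ref{t.class} (1), $\kappa_k(u)$ can be nonzero only if $k-2=j(c-2)$ for an integer $j\geq2$. Such $k$ satisfy $k\geq2c-2$, so (\ref{q.vanish}) gives $\kappa(u)=0$. By Theorem \ref{t.class} (3), the singularity $Z_u$ violates (a).
\end{proof}

The proof shows that, in any dimension, (\ref{q.vanish}) alone is enough to produce a singularity that is not a cone.

\begin{corollary}\label{c.degree}
Every nonsingular Legendrian curve $X\subset\BP^3$ of degree at least $11$ is the projectivized tangent cone of a Legendrian singularity that is not a Lagrangian cone singularity.
\end{corollary}

\begin{proof}
Assume $M_k=0$ for all $k\geq3$. By Theorem \ref{t.sharp}, it suffices to show that $d=\deg X\leq10$.

We first show $I_4\neq0$. If some $M_k$ is nonzero, this follows from Lemma \ref{l.equation}. Otherwise $X$ is connected and arithmetically Cohen--Macaulay. Let $g$ be its genus and $n$ the least degree of a surface containing it. Its $h$-vector $(h_i)$ is nonnegative and satisfies
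$$h_i=i+1\ \ (0\leq i<n),\qquad d=\sum h_i,\qquad g-1=\sum(i-1)h_i .$$
The average of $i$ over $0\leq i<n$ with weights $i+1$ is $2(n-1)/3$, and the indices $i\geq n$ can only raise it. Hence $2g-2\geq(4n-10)d/3$. Together with (\ref{q.genus}) for $k=n$, this gives $n\leq4$.

Now (\ref{q.genus}) shows that each component, of degree $d_i$ and genus $g_i$, has $g_i-1\leq d_i$. Since $M_3=0$, the Riemann--Roch theorem gives
$$20\geq h^0(X,\sO_X(3))\geq\sum(3d_i+1-g_i)\geq2d,$$
so $d\leq10$.
\end{proof}

\section{Examples}\label{s.examples}

The first two examples show that neither degree can be omitted from Theorem \ref{t.rigid} (i).

\begin{example}
Let $m=1$ and let $X$ consist of $n$ points of $\BP^1$. The singularities with $\BP TC_Z=X$ are the unions of $n$ nonsingular Legendrian curves with these tangents. Here $\dim M_k=\max(n-k-1,0)$, so all of them are cones exactly when $n\leq4$.

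Take $n=5$ and $Z=Z_u$ with $u\neq0$. As $A_k=\widetilde A_k$ for $k\geq4$, the argument for Theorem \ref{t.rigid} (ii) gives $z\fm\subset F^4=\fm^4$. So $\fm^2/\fm^3$ is spanned by quadratic forms on $V$, and no nonzero quadratic form vanishes on five lines. Thus $TC_Z$ has no nonzero nilpotent of degree $2$, although $Z$ is not a cone.
\end{example}

In the next examples we put $w=z+\frac12\sum x_iy_i$, so that $\theta=\dd w-\sum y_i\,\dd x_i$. A function $F(x)$ then generates the Legendrian submanifold $w=F$, $y_i=\partial F/\partial x_i$.

\begin{example}\label{e.rational}
For $n\geq3$, the function $x_2^n/x_1^{n-2}$ generates the cone over the rational curve
$$X_n:\quad[x_1:x_2:y_1:y_2]=[1:t:(2-n)t^n:nt^{n-1}].$$
This is a nonsingular curve of type $(1,n-1)$ on a nonsingular quadric. Hence
$$\dim M_k=h^1\big(\BP^1\times\BP^1,\sO(k-1,k-n+1)\big)=k\cdot\max(n-k-2,0),$$
and $X_n$ determines the singularity exactly when $n\leq5$.

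Example \ref{e.intro} is generated by $x_2^6/x_1^4+x_2^4/x_1$. Regard $(r,t)$ as coordinates on the total space of $\sO_{\BP^1}(-6)$. In the other chart, with $t=1/\tau$ and $r=\rho\tau^6$, the map becomes
$$\left(\rho\tau^6,\ \rho\tau^5,\ -4\rho-\rho^2\tau^8,\ 6\rho\tau+4\rho^2\tau^9,\ -\tfrac12\rho^3\tau^{14}\right).$$
So it lifts to an embedding of a neighborhood of the zero section into the blowup of $\C^5$, meeting the exceptional divisor transversally along $X_6$. Its image in $\C^5$ is thus a Legendrian singularity $Z$ with $\BP TC_Z=X_6$.

The monomial $r^3t^4$ is not a cubic form in $r,rt,rt^5,rt^6$, so $z\notin\fm^3$. By the proof of Theorem \ref{t.rigid} (i), the tangent cone is not reduced, and $Z$ is not a cone. On the other hand, $Z$ lies on the hypersurface $10z+3x_1y_1+2x_2y_2=0$, and $X_6$ spans $\BP V$. So $TC_Z$ has no nonzero nilpotent of degree $1$.
\end{example}

\begin{example}\label{e.sections}
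Buczy\'nski \cite{Bu1} proved the following. If $X_0\subset\BP V_0$ is a connected nonsingular Legendrian subvariety and $q\in V_0$ is general, then projection from $q$ embeds $X_0\cap\BP(q^\perp)$ as a nonsingular Legendrian subvariety of $\BP(q^\perp/\C q)$. Fix $m\geq2$ and $j\geq1$, put $N=m+j-2$, and apply this construction $j$ times to
$$X_0=\BP^1\times Q^N\subset\BP(\C^2\otimes\C^{N+2}),$$
where $Q^N$ is the nonsingular quadric. The result $X_{m,j}\subset\BP^{2m-1}$ is isomorphic, as a polarized variety, to a linear section of $X_0$ of codimension $j$. The homogeneous coordinate ring of $X_0$ is Cohen--Macaulay. Hence $X_{m,j}$ is connected, $\widetilde A$ is the homogeneous coordinate ring of the linear section, and $\dim\widetilde A_1=2m+j$. Moreover $H^1(X_{m,j},\sO(k))=0$ for $k\geq1$. For $m\geq3$ this follows from the Cohen--Macaulay property. For $m=2$, the curve has degree $2j+2$ and canonical degree $2j-4$. Thus $\kappa=0$.

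Since $\dim M_3\geq2m+j-\binom{2m+2}3$, the difference $\dim M_3-\dim\CSp(V)$ tends to infinity with $j$. By Theorem \ref{t.class} (4), the singularities with projectivized tangent cone $X_{m,j}$ have arbitrarily many moduli as $j$ grows.

For $j=1$ the behavior is the opposite. Let $\mathfrak g=\mathfrak{sl}_2\oplus\mathfrak{so}_{N+2}$. For $a\in\mathfrak g$, the quadric $\omega(av,v)$ vanishes on $X_0$, and its derivative in the direction $q$ is $2\omega(aq,\cdot\,)$. As ${\rm GL}_2\times{\rm SO}_{N+2}$ has an open orbit in $V_0$, we have $\mathfrak gq+\C q=V_0$. So these derivatives restrict to all linear forms on $q^\perp$. Take coordinates $\ell_0,\dots,\ell_{2m}$ on $q^\perp$ with $\ell_0(q)=1$ and $\ell_i(q)=0$ for $i>0$. It follows that on the hyperplane section each $\ell_0\ell_i$, $0\leq i\leq2m$, equals a quadratic form in $\ell_1,\dots,\ell_{2m}$. Therefore $\widetilde A=A\oplus\C\ell_0$. The cone over $X_{m,1}$ is not normal, but Theorem \ref{t.rigid} (ii) applies to it.
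\end{example}

Finally, normality of $Z$ cannot take the place of a hypothesis on the tangent cone.

\begin{example}
Let $m=5$ and let $Z$ be the closure of the Legendrian submanifold generated by the two-valued function $\sqrt{x_1\cdots x_5}$. Then $y_i=w/(2x_i)$. Let $\epsilon_i$ be the standard basis of $\Z^5$ and $h=(\frac12,\dots,\frac12)$. The coordinate ring of $Z$ is the ring of the semigroup generated by the $\epsilon_i$ and the $h-\epsilon_i$. This semigroup equals
$$\{a\in\Z^5\cup(h+\Z^5):\ a_i+a_j\geq0\text{ for }i\neq j\}.$$
Indeed, if $a$ lies in this set and $a_i<0$, then $a-2|a_i|(h-\epsilon_i)$ has nonnegative integer entries. If no entry of $a$ is negative, the same is true of $a$ or of $a-h$. The semigroup is therefore saturated, and $Z$ is normal.

We have $w=2x_1y_1\in\fm^2$ and $w^2\in\fm^5$. But $w\notin\fm^3$, because the entries of $h$ sum to $5/2$ while those of each generator sum to at least $1$. So $TC_Z$ is not reduced, and $Z$ is not a Lagrangian cone singularity.
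\end{example}

\end{document}
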